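\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem*{lemma}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newcommand{\bn}{\mathbf n}
\newcommand{\bu}{\mathbf u}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title[Trails and facets]{Trails, orthogonal roots and the facets of the $B(\infty)$ crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}. Each reduced decomposition of the longest element of a finite Weyl group realizes the crystal $B(\infty)$ as the set of integer points of a cone. Berenstein and Zelevinsky defined this cone by one inequality for each trail in a fundamental module. It remained to decide which sequences are trails and which inequalities are needed.

We show that, in a module of level at most two for a simply-laced Lie algebra, trails are generated by five rules acting on sets of orthogonal roots. They fill out the integer points of a polytope. The multiplicity of a trail is $2^r$, where $r$ is the dimension of the smallest face containing it. This determines the facets of the cone for every reduced decomposition in every classical type. It proves a criterion conjectured by Koshevoy and Schumann for all but ten of the fundamental modules which they consider.

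A separate argument, valid for Kac-Moody algebras, shows that a coefficient of absolute value at least two always produces a redundant inequality. This proves the open implication of their other conjecture in all types.

\section{Introduction}\label{1}

\subsection{}\label{1.1}

Let $\mathfrak g$ be a complex simple Lie algebra and $J$ a reduced decomposition of the longest element $w_0$ of its Weyl group. The Kashiwara crystal of the Langlands dual of $\mathfrak g$ identifies with the set $B_J(\infty)$ of integer points of a polyhedral cone $C_J$, the string cone \cite{BZ}, \cite{L}. In \cite{BZ} this cone, the dual Kashiwara parameters $\varepsilon_t^\star$ and tensor product multiplicities are all expressed through trails.

A trail is a monomial in the divided powers of the simple root vectors which takes one extremal vector to a \textit{non-zero} multiple of another. We call the absolute value of this scalar the multiplicity of the trail. Joseph \cite{J} raised the problems of describing the trails combinatorially, of computing these scalars and of finding a minimal set of inequalities for $B_J(\infty)$. His question in \cite[8.8]{J} leads one to ask also whether the trails are all the integer points of their convex hull.

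\subsection{}\label{1.2}

For $\mathfrak g$ simply-laced, Koshevoy and Schumann \cite{KS} made two conjectures about the inequalities coming from a given fundamental module. In the language of trails they read as follows.

\

$(C_1)$. None of the inequalities is redundant if and only if all their coefficients lie in $\{-1,0,1\}$.

\

$(C_2)$. An inequality is redundant if and only if its trail has multiplicity greater than one.

\

Sufficiency in $(C_1)$ is the main theorem of \cite{KS}. Necessity was left open.

\subsection{}\label{1.3}

In type $A$ the inequalities were described by Gleizer and Postnikov \cite{GP}, and none is redundant \cite[Prop. 4.5]{CKLP}. Minuscule modules and some special choices of $J$ are treated in \cite{KS}. Types $B$ and $C$ are studied by folding in \cite{CFL}.

Say that a dominant weight $\lambda$ has \textit{level at most two} if $\alpha^\vee(\lambda)\leq 2$ for every root $\alpha$. All fundamental weights of the classical Lie algebras have this property. For fundamental weights of level at most two, Kanakubo, Koshevoy and Nakashima \cite{KKN} gave an algorithm listing the trails which define $C_J$. Their list includes the redundant ones.

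As observed in \cite{KS}, the problem is related to $F$-polynomials. Fei \cite{F} showed that the vertices of their Newton polytopes have coefficient one. For cluster variables he conjectured the converse, together with saturation of the support, and proved both for acyclic seeds. The seeds arising here are in general not acyclic. General statements of this kind are proposed by Li and Pan \cite{LP}. We use neither work.

\subsection{}\label{1.4}

Our main result is Theorem \ref{4.2}. It applies to any module of level at most two for a simply-laced algebra, to any word, reduced or not, and to any pair of extremal weights. The trails are the sequences accepted by the five rules of Lemma \ref{3.2}, and they are all the integer points of their convex hull. Each is the centre of a face which is a parallelepiped. If that face has dimension $r$, the trail has multiplicity $2^r$.

We deduce $(C_2)$ for these modules and, by folding, its analogue in types $B$ and $C$ and at the two end nodes of $F_4$ (Theorem \ref{7.1}). Thus the minimal set of inequalities for $B_J(\infty)$, and the minimal set of dual Kashiwara functions, are obtained for every $J$ in every classical type.

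Necessity in $(C_1)$ is proved without any restriction on type or level (Theorem \ref{5.3}).

\subsection{}\label{1.5}

The rules of Lemma \ref{3.2} are close to the action of Temperley-Lieb and Brauer generators on sets of orthogonal roots \cite{CFW}, with the factor $2$ corresponding to a closed loop. What is added here is that the same rules also track the smallest face containing a monomial. The argument for $(C_1)$ starts from the use of the Chevalley-Serre relations in \cite[Sect. 5]{J}.

We do \textit{not} prove $(C_2)$ in full. One fundamental module of $E_6$, three of $E_7$ and six of $E_8$ have level greater than two. For these the converse of Lemma \ref{6.1} is obtained only for the reduced decompositions of Corollary \ref{7.2}.

\section{Trails}\label{2}

\subsection{Definitions}\label{2.1}

For the moment let $\mathfrak g$ be any Kac-Moody algebra, with simple roots $\pi=\{\alpha_i\}_{i\in I}$, fundamental weights $\varpi_i$, generators $e_i,f_i$ and Weyl group $W$. Let $\mathfrak n$ (resp. $\mathfrak n^-$) be the subalgebra generated by the $e_i$ (resp. $f_i$).

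For $\lambda$ dominant and integral, let $V(-\lambda)$ be the simple module of lowest weight $-\lambda$. Applying the operators $\dot s_i=\exp (e_i)\exp(-f_i)\exp (e_i)$ to a fixed lowest weight vector gives vectors $v_\mu$ of each extremal weight $\mu\in -W\lambda$. They are determined up to sign.

Let $J=(i_1,\ldots,i_\ell)$ be any word in $I$. For $\bn\in\mathbb N^k$ with $k\leq\ell$, set
$$e^{(\bn)}=e_{i_k}^{(n_k)}\cdots e_{i_1}^{(n_1)},\qquad e_i^{(n)}=e_i^n/n!.$$
Given extremal weights $\mu,\nu$, we call $\bn\in\mathbb N^\ell$ a \textit{trail} from $\mu$ to $\nu$ if
$$e^{(\bn)}v_\mu=\pm N(\bn)v_\nu\quad\text{with } N(\bn)>0.$$
The number $N(\bn)$ is its multiplicity. When $\mathfrak g$ is finite-dimensional, it is an integer by Kostant's $\mathbb Z$-form.

Set $\gamma_1=\mu$ and $\gamma_{j+1}=\gamma_j+n_j\alpha_{i_j}$. With $m_j$ the co-ordinate functions on $\mathbb R^\ell$, set
$$d_j=\alpha_{i_j}^\vee(\gamma_j)+n_j,\qquad z^{\bn}=\sum_{j=1}^\ell d_jm_j. \eqno(1)$$
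This is the function defined in \cite[2.3]{J}. The map $\bn\mapsto (d_j)$ is affine and unitriangular over $\mathbb Z$. So it identifies convex hulls, their vertices and their integer points. We say that a trail is a \textit{vertex} if it is a vertex of the convex hull of all trails from $\mu$ to $\nu$.

\subsection{}\label{2.2}

Assume that $J$ is reduced and set $w_j=s_{i_j}\cdots s_{i_1}$. Let $\mathscr K_t$ be the set of trails in $V(-\varpi_t)$ from $-s_t\varpi_t$ to $-w_\ell\varpi_t$.

\begin{lemma} Take $\bn\in\mathscr K_t$.

(i) $\gamma_{j+1}\in -w_j\varpi_t+\mathbb N\pi$, for all $j$.

(ii) If $\gamma_{j+1}=-w_j\varpi_t$, then $\gamma_{k+1}=-w_k\varpi_t$ and $d_k=0$, for all $k>j$.

(iii) The hypothesis of (ii) holds if $w_j\alpha_t$ is a negative root.
\end{lemma}

\begin{proof}
Set $D_j=U(\mathfrak n)v_{-w_j\varpi_t}$. Since $f_{i_j}$ annihilates $v_{-w_{j-1}\varpi_t}$, the space $D_{j-1}$ is stable under $f_{i_j}$. It also contains $D_j$. Hence
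$$f_{i_{j+1}}^{(n_{j+1})}\cdots f_{i_\ell}^{(n_\ell)}v_{-w_\ell\varpi_t}\in D_j.$$
This vector has weight $\gamma_{j+1}$ and is non-zero, as one sees from the contravariant form. Hence (i).

If $\gamma_{j+1}=-w_j\varpi_t$, then $\mathfrak{sl}(2)$ theory gives $n_{j+1}\leq-\alpha^\vee_{i_{j+1}}(\gamma_{j+1})$, and (i) forces equality. Hence (ii), by induction.

Under the hypothesis of (iii), the Demazure product of $s_{i_j},\ldots,s_{i_1},s_t$ is $w_j$. So $\gamma_{j+1}$ is a weight of the Demazure module $U(\mathfrak n^-)v_{-w_j\varpi_t}$, and (i) gives the assertion.
\end{proof}

\subsection{}\label{2.3}

Now let $\mathfrak g$ be finite-dimensional and $w_\ell=w_0$. Let $\mathscr L_t$ be the set of trails in $V(-\varpi_t)$ from $-\varpi_t$ to $-w_0s_t\varpi_t$. In our lowest weight convention, \cite[Thms. 3.9, 3.10]{BZ} state that
$$C_J=\{m\in\mathbb R^\ell\,|\,z^{\bn}(m)\leq0,\ \forall t\in I,\ \bn\in\mathscr L_t\}, \eqno(2)$$
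$$\varepsilon_t^\star(b)=\max_{\bn\in\mathscr K_t}z^{\bn}(b),\quad\forall b\in B_J(\infty)=C_J\cap\mathbb Z^\ell. \eqno(3)$$

Define $t^*$ by $\varpi_{t^*}=-w_0\varpi_t$. Passage to the dual module identifies $\mathscr L_{t^*}$ for $J$ with $\mathscr K_t$ for the reversed word. This preserves multiplicities and changes the signs of the $d_j$. Statements about either family thus carry over to the other.

By \cite[Thm. 5.8]{BZ}, the Laurent polynomial $\sum_{\bn\in\mathscr L_{t^*}}N(\bn)\prod_j x_j^{-d_j}$ is a generalized minor. It is the summand of index $t$ of the potential studied in \cite{KS}.

The following is standard, compare \cite{KS}.

\begin{lemma}
The facets of $C_J$ correspond bijectively, through $(2)$, to the vertices of the sets $\mathscr L_t:t\in I$. The vertices of $\mathscr K_t$ form the smallest subset of $\mathscr K_t$ for which $(3)$ holds.
\end{lemma}

\begin{proof}
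For $h$ in the real Cartan subalgebra, let $m(h)$ be the point with co-ordinates $\alpha_{i_j}(w_{j-1}h)$. By $(1)$ one has $s_{i_j}\gamma_{j+1}=\gamma_j-d_j\alpha_{i_j}$. Evaluating on $w_{j-1}h$ and summing over $j$ gives
$$z^{\bn}(m(h))=\gamma_1(h)-\gamma_{\ell+1}(w_0h).$$
This equals $-\alpha_t(h)$ on $\mathscr L_t$ and $\alpha_t(h)$ on $\mathscr K_t$.

Choose $h$ with $\alpha_t(h)=1$ for all $t$. Then $m^0:=m(h)$ is an integer point in the interior of $C_J$. So, by Farkas' lemma, the facets correspond to the extreme rays of the cone generated by the $z^{\bn}$ in $(2)$. Suppose that $z^{\bn}$, with $\bn\in\mathscr L_t$, is a non-negative combination of these generators. Evaluation on all the $m(h)$ shows that only elements of $\mathscr L_t$ occur and that the combination is convex. This gives the first assertion.

The vertices of $\mathscr K_t$ clearly suffice in $(3)$. Conversely, a given vertex is the unique maximizer at some $m\in\mathbb Z^\ell$. It remains so at $m+km^0$, which lies in $B_J(\infty)$ for large $k\in\mathbb N$.
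\end{proof}

\section{Frames}\label{3}

Throughout Sections \ref{3} and \ref{4}, $\mathfrak g$ is finite-dimensional and simply-laced, and $\lambda$ has level at most two. Roots are normalized by $(\alpha,\alpha)=2$. Thus every weight $\gamma$ of $V(-\lambda)$ satisfies
$$|(\gamma,\alpha)|\leq2,\quad\text{for all roots }\alpha. \eqno(4)$$

\subsection{}\label{3.1}

Let the $e_\beta$ be the root vectors of a Chevalley basis. The $\dot s_i$ permute them up to sign. Recall that $e_\alpha$ and $e_\beta$ commute if $(\alpha,\beta)\geq0$. For $\mu$ extremal, one has $e_\beta v_\mu=0$ if $(\mu,\beta)\geq0$, and $e_\beta^{(k)}v_\mu=\pm v_{s_\beta\mu}$ if $k=-(\mu,\beta)\geq0$.

\

\textbf{Definition}. A \textit{frame} is a pair $(\gamma,B)$ in which $\gamma$ is a weight, $B$ is a set of mutually orthogonal roots orthogonal to $\gamma$, and $\mu:=\gamma-\sum_{\beta\in B}\beta$ is an extremal weight of $V(-\lambda)$. Its vector is
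$$v(\gamma,B)=\Big(\prod_{\beta\in B}e_\beta\Big)v_\mu .$$

\

The $\mathfrak{sl}(2)$ subalgebras attached to the elements of $B$ commute. Under them $v_\mu$ generates a tensor product of three-dimensional modules. Hence $v(\gamma,B)\neq0$. Moreover, replacing some $\beta$ by $-\beta$ gives a frame with the same vector up to sign. We therefore regard the elements of $B$ as defined up to sign. Note that
$$(\gamma,\gamma)+2|B|=(\lambda,\lambda). \eqno(5)$$

For $\epsilon\in\{-1,0,1\}^B$ there is a frame
$$(\gamma,B)_\epsilon:=\Big(\gamma+\sum_{\beta\in B}\epsilon_\beta\beta,\ \{\beta\in B\,|\,\epsilon_\beta=0\}\Big).$$

\subsection{}\label{3.2}

Fix a frame $(\gamma,B)$ and a simple root $\alpha$. Choose signs so that $(\alpha,\beta)\geq0$ for all $\beta\in B$, and set
$$p=-(\gamma,\alpha),\qquad q=\sum_{\beta\in B}(\alpha,\beta),\qquad B_\alpha=\{\beta\in B\,|\,(\alpha,\beta)\neq0\}.$$
Applying $(4)$ to $\gamma\pm\sum_{\beta\in B}\beta$ gives
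$$|p|+q\leq2. \eqno(6)$$

\begin{lemma}
Let $n\geq1$. Then $e_\alpha^{(n)}v(\gamma,B)=0$, except in the following five cases. In each of them $(\gamma+n\alpha,B')$ is a frame and
$$e_\alpha^{(n)}v(\gamma,B)=\pm c\,v(\gamma+n\alpha,B').$$
$$\begin{array}{llll}
(a)& n=p>0, & B'=s_\alpha B, & c=1.\\
(b)& n=1,\ p=2, & B'=B\cup\{\alpha\}, & c=1.\\
(c)& n=1,\ p=0,\ B_\alpha=\{\beta\},\ \beta\neq\alpha, & B'=B\setminus B_\alpha, & c=1.\\
(d)& n=1,\ p=0,\ B_\alpha=\{\beta_1,\beta_2\}, & B'=(B\setminus B_\alpha)\cup\{\beta_1+\beta_2-\alpha\}, & c=1.\\
(e)& n=1,\ p=0,\ B_\alpha=\{\alpha\}, & B'=B\setminus B_\alpha, & c=2.
\end{array}$$
\end{lemma}

\begin{proof}
Set $v=v(\gamma,B)$. If $p<0$, then $e_\alpha v=0$ by $(4)$.

If $p>0$, then $e_{-\alpha}v=0$ by $(4)$. So $e_\alpha^{(n)}v=0$ for $n>p$, whilst $e_\alpha^{(p)}v=\pm\dot s_\alpha v$. This gives $(a)$. If $p=2$, then $q=0$ by $(6)$, and $(b)$ holds by definition.

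Suppose $p=0$. By $(4)$ only $n=1$ can give a non-zero vector. Our choice of signs makes $e_\alpha$ commute with every $e_\beta$, and $(\mu,\alpha)=-q$. So $e_\alpha v=0$ if $q=0$. Otherwise $(6)$ leaves just the cases $(c),(d),(e)$. In each of them it suffices to apply $\prod_{\beta\in B_\alpha}e_\beta$ to $e_\alpha v_\mu$.

In case $(c)$ one has $(\mu,\alpha)=(\mu+\alpha,\beta)=-1$. Hence $e_\beta e_\alpha v_\mu=\pm v_{\mu+\alpha+\beta}$, as required.

In case $(e)$ one has $e_\alpha^2v_\mu=\pm2v_{\mu+2\alpha}$, as required.

In case $(d)$ one has $(\alpha,\beta_1)=(\alpha,\beta_2)=1$. Then $\beta':=\beta_1+\beta_2-\alpha$ is a root orthogonal to $\alpha$, to $\gamma$ and to $B\setminus B_\alpha$. We must show that
$$e_{\beta_1}e_{\beta_2}e_\alpha v_\mu=\pm e_{\beta'}e_\alpha^{(2)}v_\mu. \eqno(7)$$
The roots $\alpha-\beta_2,\ \beta',\ \alpha-\beta_1$ form a simple system of type $A_3$. In the corresponding copy of $\mathfrak{sl}(4)$, the vectors $e_{\beta_1},e_{\beta_2},e_\alpha,e_{\beta'}$ are, up to sign, the matrix units $E_{13},E_{24},E_{14},E_{23}$.

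The weight $\gamma$ is orthogonal to this system. So $v_\mu$ may be identified with $x\otimes x$, where $x=b_3\wedge b_4\in\Lambda^2\mathbb C^4$ and $\{b_i\}$ is the standard basis. Set $x'=E_{14}x=b_3\wedge b_1$ and $x''=E_{13}E_{24}x=b_1\wedge b_2$. Since $E_{13}x'=E_{24}x'=0$ and $E_{23}x'=-x''$, both sides of $(7)$ equal $\pm(x'\otimes x''+x''\otimes x')$.
\end{proof}

\textbf{Example}. In the adjoint module, rule $(b)$ takes $(-\alpha_i,\emptyset)$ to $(0,\{\alpha_i\})$. Then $e_j$ acts by rule $(c)$ if $j$ is a neighbour of $i$, by rule $(e)$ if $j=i$, and by zero otherwise.

\section{The Convexity Theorem}\label{4}

\subsection{}\label{4.1}

Fix any word $J$ and an extremal weight $\mu$. For the sake of induction we drop the condition on the end-point of a trail and set
$$\Pi_k=\{\bn\in\mathbb N^k\,|\,e^{(\bn)}v_\mu\neq0\}.$$
This is a finite set. Starting from the frame $(\mu,\emptyset)$, Lemma \ref{3.2} decides whether a given $\bn$ belongs to it. If so, the lemma provides a frame $(\gamma,B)$ with
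$$e^{(\bn)}v_\mu=\pm2^rv(\gamma,B), \eqno(8)$$
where $r=r(\bn)$ is the number of times that rule $(e)$ is used.

By the weight of $\bu\in\mathbb Z^k$ we mean $\sum_ju_j\alpha_{i_j}$.

\begin{prop}
Let $\bn$ be an integer point of $\conv\Pi_k$. Then $\bn\in\Pi_k$. Define $\gamma,B,r$ as above and set $A=B\sqcup\{1,\ldots,r\}$. There are linearly independent vectors $\bu_a\in\mathbb Z^k:a\in A$ with the following properties.

(i) The weight of $\bu_a$ is $a$ if $a\in B$, and is zero otherwise.

(ii) The smallest face of $\conv\Pi_k$ containing $\bn$ meets $\Pi_k$ exactly in the points
$$\bn_\epsilon:=\bn+\sum_{a\in A}\epsilon_a\bu_a,\qquad\epsilon\in\{-1,0,1\}^A.$$

(iii) $e^{(\bn_\epsilon)}v_\mu$ is a non-zero multiple of the vector of $(\gamma,B)_{\epsilon|_B}$.
\end{prop}

\begin{proof}
The case $k=0$ is trivial. Let $(\bn,n)$ be an integer point of $\conv\Pi_{k+1}$ and set $\alpha=\alpha_{i_{k+1}}$. Forgetting the last co-ordinate maps $\Pi_{k+1}$ onto $\Pi_k$, so the induction hypothesis applies to $\bn$. Choose the signs in $B$ as in \ref{3.2}, changing those of the $\bu_\beta$ accordingly.

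The inverse image of the face in (ii) is a face $Q$ of $\conv\Pi_{k+1}$ which contains $(\bn,n)$. It is the convex hull of the points $(\bn_\epsilon,m)$ with $m$ an integer and $0\leq m\leq\varphi(\epsilon)$. Here, by (iii), $\varphi(\epsilon)$ is the largest power of $e_\alpha$ not annihilating the vector of $(\gamma,B)_{\epsilon|_B}$.

Apply Lemma \ref{3.2} to these frames, for which $p$ is replaced by $p-\sum\epsilon_\beta(\alpha,\beta)$. Using $(6)$ we obtain
$$\varphi(\epsilon)=\left\{\begin{array}{ll}
0,&\hbox{if $p<0$, or $p=q=0$,}\\
p-\sum_{\beta\in B}\epsilon_\beta(\alpha,\beta),&\hbox{if $p>0$,}\\
\min(1,1-\epsilon_\beta),&\hbox{if $p=0$, $B_\alpha=\{\beta\}$, $\beta\neq\alpha$,}\\
\min(1-\epsilon_{\beta_1},1-\epsilon_{\beta_2}),&\hbox{if $p=0$, $B_\alpha=\{\beta_1,\beta_2\}$,}\\
1-\epsilon_\alpha,&\hbox{if $p=0$, $B_\alpha=\{\alpha\}$.}
\end{array}\right. \eqno(9)$$
Each expression in $(9)$ is concave and non-negative on the real cube $[-1,1]^A$, and the region below its graph has integer vertices. So in the co-ordinates $(\epsilon,m)$ one has
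$$Q=\{(\epsilon,m)\in[-1,1]^A\times\mathbb R\,|\,0\leq m\leq\varphi(\epsilon)\}.$$
In particular $0\leq n\leq\varphi(0)$, that is $(\bn,n)\in\Pi_{k+1}$.

It remains to find the smallest face $F$ of $Q$ containing $(0,n)$. Below, every $\bu_a$ which is not mentioned is replaced by $(\bu_a,0)$. If $n=0$, then $F$ is given by $m=0$ and there is nothing to prove. Otherwise one of the five rules applies.

\

$(a)$. The function $\varphi$ is affine and $F$ is its graph. Replace each $\bu_\beta$ by $(\bu_\beta,-(\alpha,\beta))$, which has weight $s_\alpha\beta$. At each point of $F\cap\Pi_{k+1}$ the last step applies $s_\alpha$ to the frame $(\gamma,B)_{\epsilon|_B}$. This holds also when $\varphi(\epsilon)=0$, since that frame is then fixed by $s_\alpha$. Hence (iii).

$(b)$. Here $\varphi=2$ and $F=Q$. Adjoin the vector $\bu_\alpha=(0,1)$. The values $m=0,1,2$ give the frames required in (iii) for $\epsilon_\alpha=-1,0,1$.

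$(c)$. The point $(0,1)$ is a vertex of the polygon in the $(\epsilon_\beta,m)$ plane. So $F$ is given by $\epsilon_\beta=0$, $m=1$. Delete $\bu_\beta$. Rule $(c)$ applies at every point of $F\cap\Pi_{k+1}$, which gives (iii).

$(d)$. The face $F$ is given by $\epsilon_{\beta_1}=\epsilon_{\beta_2}=1-m$. Replace the pair $\bu_{\beta_1},\bu_{\beta_2}$ by $(\bu_{\beta_1}+\bu_{\beta_2},-1)$, which has weight $\beta'=\beta_1+\beta_2-\alpha$. For $m=1$ rule $(d)$ applies. For $m=0$ the frame is unchanged, and for $m=2$ rule $(a)$ applies. Since
$$\gamma+\beta_1+\beta_2=(\gamma+\alpha)+\beta',\qquad s_\alpha(\gamma-\beta_1-\beta_2)=(\gamma+\alpha)-\beta',$$
we obtain (iii).

$(e)$. The face $F$ is given by $m=1-\epsilon_\alpha$. Replace $\bu_\alpha$ by $\bu_{r+1}:=(\bu_\alpha,-1)$, which has weight zero. The three values of $\epsilon_\alpha$ lead to the same frame, which gives (iii).

\

In every case the new vectors are linearly independent and satisfy (i) and (ii).
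\end{proof}

\subsection{}\label{4.2}

\begin{thm}
Let $\mathfrak g$ be simple and simply-laced, and let $\lambda$ have level at most two. Let $J$ be any word and $\mu,\nu$ extremal weights of $V(-\lambda)$. Let $P$ be the convex hull of the trails from $\mu$ to $\nu$.

(i) A sequence $\bn\in\mathbb N^\ell$ is a trail if and only if its non-zero steps take $(\mu,\emptyset)$ to $(\nu,\emptyset)$ by the rules $(a)$--$(e)$.

(ii) Every integer point of $P$ is a trail.

(iii) The smallest face of $P$ containing a trail $\bn$ is a parallelepiped of dimension $r(\bn)$, with centre $\bn$. Moreover $N(\bn)=2^{r(\bn)}$.

In particular, a trail is a vertex if and only if it has multiplicity one, that is, if and only if it never uses rule $(e)$.
\end{thm}

\begin{proof}
By $(5)$, a frame $(\nu,B)$ with $\nu$ extremal has $B=\emptyset$. So (i) and the formula for $N(\bn)$ follow from Lemma \ref{3.2} and $(8)$.

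The weight $\nu$ is a vertex of the convex hull of the weights of $V(-\lambda)$, and $\gamma_{\ell+1}$ is an affine function of $\bn$. Hence $P$ is a face of $\conv\Pi_\ell$. The remaining assertions follow from Proposition \ref{4.1}.
\end{proof}

\textbf{Remark}. In the construction of \ref{4.1}, the first non-zero co-ordinate of each $\bu_a$ equals $\pm1$ and occurs at a step $j$ of type $(b)$. At such a step $d_j=-1$. So if $\bn$ is not a vertex, one of the trails $\bn\pm\bu_1$ has $d_j=-2$. This recovers sufficiency in $(C_1)$ for the modules considered here.

\section{The Chevalley-Serre Relations and Redundancy}\label{5}

In this section $\mathfrak g$ is any Kac-Moody algebra and $J$ is a reduced decomposition of $w=w_\ell$. Fix $s,t\in I$ with $s_sw<w$. Let $j_1<\cdots<j_u$ be the places where $s$ occurs in $J$, and write $d_{(k)}$ for $d_{j_k}$.

Following \cite[4.2]{J}, we divide $\mathscr K_t$ into \textit{classes} by fixing all the exponents $n_j$ with $i_j\neq s$.

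\subsection{}\label{5.1}

The first inequality below is \cite[Lemma 2.5]{J}.

\begin{lemma}
Suppose that a class $T$ contains a trail with $|d_{(k)}|\geq2$ for some $k$. Then every trail in $T$ satisfies $d_{(1)}\leq0$ and $d_{(u)}\geq0$.
\end{lemma}

\begin{proof}
The vector reached before step $j_1$ is $Xe_tv_{-\varpi_t}$, up to sign, where $X$ is a monomial in the $e_i:i\neq s$ which depends only on $T$. This vector is annihilated by $f_s$, unless $s=t$ and $X=1$. In that exceptional case $n_{j_1}=0$ and $d_{(1)}=1$, whilst the later $d_{(k)}$ vanish by Lemma \ref{2.2}(ii). This is contrary to the hypothesis. So $n_{j_1}\leq-\alpha_s^\vee(\gamma_{j_1})$, that is $d_{(1)}\leq0$.

Let $\xi$ be the linear form which applies the steps after $j_u$ and then takes the coefficient of $v_{-w\varpi_t}$. Since $s_sw<w$, the element $-w\varpi_t+\alpha_s$ is not a weight. Hence $\xi f_s=0$. So $\xi e_s^{n_{j_u}}\neq0$ forces $n_{j_u}\leq\alpha_s^\vee(\gamma_{j_u+1})$, that is $d_{(u)}\geq0$.
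\end{proof}

\subsection{}\label{5.2}

For $k<u$, the $k^{th}$ \textit{line} through a trail consists of the sequences obtained by adding an integer $m$ to $n_{j_k}$ and subtracting it from $n_{j_{k+1}}$. By $(1)$, this adds $m$ to both $d_{(k)}$ and $d_{(k+1)}$ and leaves the other $d_{(k')}$ unchanged.

\begin{lemma}
Suppose that $q:=d_{(k+1)}-d_{(k)}\geq0$ for a given trail. Then the $k^{th}$ line through it contains at least $q+1$ trails.
\end{lemma}

\begin{proof}
Let $X$ be the monomial formed by the steps between $j_k$ and $j_{k+1}$, and let $-a$ be the value of $\alpha_s^\vee$ on its weight. By $(1)$ one has $q=n_{j_k}+n_{j_{k+1}}-a$. The Chevalley-Serre relations give $(\operatorname{ad}e_s)^{a+1}X=0$. Hence
$$\exp(ye_s)X\exp(xe_s)=\sum_{i=0}^a\frac{y^i}{i!}\big((\operatorname{ad}e_s)^iX\big)\exp((x+y)e_s).$$
The component of degree $a+q$ in $x,y$ is therefore divisible by $(x+y)^q$.

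Insert this component between the remaining steps of the trail and take the coefficient of $v_{-w\varpi_t}$. We obtain a non-zero binary form, divisible by $(x+y)^q$, whose monomials correspond to the trails on the line. By the Vandermonde determinant, a non-zero polynomial with a non-zero root of multiplicity at least $q$ has at least $q+1$ terms.
\end{proof}

\subsection{}\label{5.3}

\begin{thm}
Suppose that some $\bn\in\mathscr K_t$ has $|d_j|\geq2$ at a place $j$ with $i_j=s$. Then $\mathscr K_t$ contains three distinct collinear points.

In particular, let $\mathfrak g$ be finite-dimensional and $w=w_0$. If some $z^{\bn}:\bn\in\mathscr L_t$ has a coefficient outside $\{-1,0,1\}$, then one of the inequalities in $(2)$ coming from $\mathscr L_t$ is redundant.
\end{thm}

\begin{proof}
Let $T$ be the class of $\bn$. By Lemma \ref{5.2} it is enough to find a trail in $T$ with $d_{(k+1)}-d_{(k)}\geq2$ for some $k$.

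Suppose that $d_j\leq-2$. Take $k$ maximal such that some trail in $T$ has $d_{(k)}\leq-2$. Then take $k'\geq k$ minimal such that some trail in $T$ has both $d_{(k)}\leq-2$ and $d_{(k'+1)}\geq0$. This is possible by Lemma \ref{5.1}. We claim that $k'=k$, which gives the required trail.

Otherwise the choices of $k$ and $k'$ force $d_{(k')}=-1$ for this trail. By Lemma \ref{5.2}, its $k'^{\,th}$ line contains a second trail. The latter has the same $d_{(k)}$, and has $d_{(k')}=-1+m$ with $m\neq0$. Now $m<0$ contradicts the maximality of $k$, whilst $m>0$ contradicts the minimality of $k'$. This proves the claim.

Suppose that $d_j\geq2$. The same argument applies to the sequence $-d_{(u)},\ldots,-d_{(1)}$, for which Lemmas \ref{5.1} and \ref{5.2} take the same form.

Finally, for $w=w_0$ every $s\in I$ satisfies $s_sw<w$. So the last assertion follows from \ref{2.3}.
\end{proof}

\section{The Non-simply-laced Case}\label{6}

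From now on $\mathfrak g$ is simple and not of type $G_2$. To a word $J$ and a pair of extremal weights attach the polynomial $\Delta=\sum N(\bn)x^{\bn}$, where the sum is over all trails. By \cite[Thm. 5.8]{BZ} it is the value of a generalized minor on
$$\exp(x_\ell e_{i_\ell})\cdots\exp(x_1e_{i_1}). \eqno(10)$$

\subsection{}\label{6.1}

In the simply-laced case the following can also be deduced from \cite{F}.

\begin{lemma}
Let $J$ be a reduced decomposition of $w_0$. Every vertex of $\mathscr K_t$ or of $\mathscr L_t$ has multiplicity one.
\end{lemma}

\begin{proof}
It suffices to consider $\mathscr K_t$. Choose real numbers $a_1,\ldots,a_\ell$, linearly independent over $\mathbb Q$, such that $\sum a_jn_j$ is largest at the given vertex $\bn$. Take positive functions $x_j\sim\tau^{a_j}$, as $\tau\to\infty$. Then $\Delta\sim N(\bn)\tau^{\sum a_jn_j}$.

Apply a braid move to $J$. By \cite[Thm. 3.1]{BZ1}, the new parameters of the element $(10)$ are Laurent monomials in the old ones and in expressions of the form
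$$x_1+x_3,\qquad x_1x_2+(x_1+x_3)x_4,\qquad x_1^2x_2+(x_1+x_3)^2x_4.$$
The dominant term of each expression has coefficient one. So the new parameters are again asymptotic to powers of $\tau$. The inverse change of parameters is also subtraction-free. Hence the old exponents are integer combinations of the new ones, and the latter are again linearly independent.

We may thus pass to a reduced decomposition with $i_1=t$. For it, Lemma \ref{2.2}(ii) shows that $\mathscr K_t$ consists of a single trail, of multiplicity one. So $\Delta$ is asymptotic to a power of $\tau$, whence $N(\bn)=1$.
\end{proof}

\subsection{}\label{6.2}

\begin{prop}
Let $\mathfrak g$ be of type $B_n$, $C_n$ or $F_4$, and let $\varpi_t$ have level at most two. For any word and any pair of extremal weights of $V(-\varpi_t)$, a trail of odd multiplicity is a vertex.
\end{prop}

\begin{proof}
The algebra $\mathfrak g$ is the fixed subalgebra of a diagram involution $\sigma$ of an algebra $\tilde{\mathfrak g}$ of type $D_{n+1}$, $A_{2n-1}$ or $E_6$ respectively. The elements of $I$ are the $\sigma$-orbits of nodes, and $e_i$ is the sum of the commuting generators in the orbit $i$.

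Let $c\in\{1,2\}$ be the cardinality of the orbit $t$, and $\tilde\lambda$ the sum of the corresponding fundamental weights. Then $\tilde\lambda$ restricts to $c\varpi_t$. Inspection of the highest root shows that $\tilde\lambda$ has level at most two. In type $E_6$ it is either the highest root or the sum of the two minuscule weights.

Replace each letter of the word by its orbit, and each of the two extremal weights $-y\varpi_t:y\in W$ by $-y\tilde\lambda$. Let $\tilde\Delta$ be the resulting polynomial and $\tilde P$ its Newton polytope. Both are $\sigma$-invariant. Generalized minors are multiplicative in the highest weight, so identifying the variables in each orbit takes $\tilde\Delta$ to $\Delta^c$. Let $\psi$ be the corresponding linear map on exponents. Its kernel is the $-1$ eigenspace of $\sigma$. So each fibre of $\psi$ contains exactly one $\sigma$-fixed real point.

Suppose that $N(\bn)$ is odd. Reduction modulo $2$ shows that the coefficient of $x^{c\bn}$ in $\Delta^c$ is odd. The trails over $c\bn$ which are not fixed by $\sigma$ occur in pairs of equal multiplicity. So the fixed point $\tilde{\bn}$ over $c\bn$ is a trail of odd multiplicity. By Theorem \ref{4.2} it is a vertex of $\tilde P$.

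Any $\mathbf p\in\tilde P$ over $c\bn$ satisfies $\frac12(\mathbf p+\sigma\mathbf p)=\tilde{\bn}$, and hence equals $\tilde{\bn}$. Thus the fibre of $\tilde P$ over $c\bn$ is a single vertex, and so $c\bn$ is a vertex of $\psi(\tilde P)$. The latter contains $c$ times the Newton polytope of $\Delta$. Hence $\bn$ is a vertex.
\end{proof}

\section{The Minimal Set of Inequalities}\label{7}

\subsection{}\label{7.1}

\begin{thm}
Let $\mathfrak g$ be simple and not of type $G_2$, let $J$ be any reduced decomposition of $w_0$, and let $\varpi_t$ have level at most two.

(i) A trail $\bn\in\mathscr L_t$ defines a facet of $C_J$ if and only if $N(\bn)=1$.

(ii) The trails of multiplicity one form the smallest subset of $\mathscr K_t$ for which $(3)$ holds.

In particular, for $\mathfrak g$ of type $A$, $B$, $C$ or $D$ one has
$$B_J(\infty)=\{m\in\mathbb Z^\ell\,|\,z^{\bn}(m)\leq0,\ \forall t\in I,\ \bn\in\mathscr L_t\text{ with }N(\bn)=1\},$$
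and none of these inequalities can be omitted.
\end{thm}

\begin{proof}
By Theorem \ref{4.2}, Lemma \ref{6.1} and Proposition \ref{6.2}, the vertices are exactly the trails of multiplicity one. Now apply Lemma \ref{2.3}.
\end{proof}

\textbf{Remark}. In the simply-laced case no vector need be computed. The facets coming from $\varpi_t$ are indexed by the sequences which take $(-\varpi_t,\emptyset)$ to $(-w_0s_t\varpi_t,\emptyset)$ using only the rules $(a)$--$(d)$.

\subsection{}\label{7.2}

\begin{cor}
Let $\mathfrak g$ be of type $E_6$, $E_7$, $E_8$ or $F_4$. Take $I'\subset I$ of type $D_5$, $D_6$, $D_7$ or $B_3$ respectively. Suppose that $J$ ends with a reduced decomposition of the longest element of the Weyl group of $I'$. Then the facets of $C_J$ are given exactly by the trails of multiplicity one in the sets $\mathscr L_t:t\in I$.
\end{cor}

\begin{proof}
By \ref{2.3} we may reverse $J$ and consider the sets $\mathscr K_t$. By Lemma \ref{6.1} it remains to show that a trail of multiplicity one is a vertex. The node outside $I'$ has level at most two, so it is covered by Theorem \ref{4.2} or Proposition \ref{6.2}.

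Take $t\in I'$, and let $w_j$ be the longest element for $I'$. Then $w_j\alpha_t$ is negative. By Lemma \ref{2.2}, all the trails in $\mathscr K_t$ reach $-w_j\varpi_t$ after $j$ steps and thereafter follow the same extremal vectors. So they identify, together with their multiplicities, with the trails for the classical Levi factor defined by $I'$. To these the proof of Theorem \ref{7.1} applies.
\end{proof}

\subsection{}\label{7.3}

The restriction on the level enters through $(6)$. Already for $\mathfrak{sl}(3)$ and $\lambda=2\varpi_1+\varpi_2$, both terms on the right hand side of
$$e_1e_2e_1v_{-\lambda}=e_1^{(2)}e_2v_{-\lambda}+e_2e_1^{(2)}v_{-\lambda}$$
are non-zero, and they are not proportional. Later steps may annihilate either one of them. The face containing a trail can then no longer be read off from a single frame. This is the obstacle to extending our proof to the remaining fundamental modules.

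\section{Index of Notation}\label{8}

Each symbol is listed against the subsection which introduces it.

\

\ref{1.1}. $J,\ w_0,\ B_J(\infty),\ C_J,\ \varepsilon_t^\star$.

\ref{2.1}. $V(-\lambda),\ v_\mu,\ e^{(\bn)},\ N(\bn),\ \gamma_j,\ d_j,\ z^{\bn}$.

\ref{2.2}. $w_j,\ \mathscr K_t$.

\ref{2.3}. $\mathscr L_t,\ t^*$.

\ref{3.1}. $(\gamma,B),\ v(\gamma,B),\ (\gamma,B)_\epsilon$.

\ref{3.2}. $B_\alpha$, rules $(a)$--$(e)$.

\ref{4.1}. $\Pi_k,\ r(\bn),\ \bu_a$.

\ref{6}. $\Delta$.

\end{document}
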